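\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem \ref{th:deg}}
\newtheorem*{thmB}{Theorem \ref{th:mad}}
\newtheorem*{thmC}{Theorem \ref{th:frac}}
\newtheorem*{thmD}{Theorem \ref{th:col}}

\title{Strong cliques and strong edge colorings\\ of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two edges of a graph $G$ \emph{conflict} if an end of one is adjacent to an end of the other. The \emph{strong clique number} $\omega_s(G)$ is the largest number of pairwise conflicting edges. The \emph{strong chromatic index} $\chi_s'(G)$ is the least number of colors in an edge coloring that gives conflicting edges different colors.

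We determine, up to an additive term depending only on $k$, the largest strong clique number of a $k$-degenerate graph of maximum degree $\Delta$: it is $2k\Delta$. For graphs of maximum average degree at most $2k$ it is $3k\Delta$. We then show that, for every $k\ge 3$, cliques do not give the extremal strong chromatic index of $k$-degenerate graphs, even asymptotically. This extremal value lies between $(2k+\frac14\lfloor k/3\rfloor-o(1))\Delta$ and $(3k-1+o(1))\Delta$. The previous upper bound had the coefficient $4k-2$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Two distinct edges of $G$ \emph{conflict} if some end of the first is adjacent to some end of the second. In particular, intersecting edges conflict. This is the adjacency relation of the square $L$ of the line graph of $G$. Independent sets of $L$ are the induced matchings of $G$, and cliques of $L$ are called \emph{strong cliques}. We write $\omega_s(G)$, $\chi_{fs}'(G)$ and $\chi_s'(G)$ for the clique number, the fractional chromatic number and the chromatic number of $L$. Thus
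\[
\omega_s(G)\le\chi_{fs}'(G)\le\chi_s'(G).
\]

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\chi_s'(G)\le\frac54\Delta^2$ when $G$ has maximum degree $\Delta$. \'{S}leszy\'{n}ska-Nowak \cite{SN} proved that $\omega_s(G)\le\frac32\Delta^2$. The constant was lowered in \cite{FP} and \cite{KMP}, and Lu, Qiao, Ying and Song \cite{LQYS} recently reached the optimal value $\frac54$. Cheng and Wang \cite{CW} then proved the coloring conjecture for $\Delta\ge1275$. For bipartite graphs the largest strong clique number is $\Delta^2$ \cite{FGST}, and Luo, Yu and Zhou \cite{LYZ} showed that $(1+o(1))\Delta^2$ colors suffice. So in both classes the extremal values of $\omega_s$ and $\chi_s'$ agree asymptotically.

Less is known about sparse graphs. A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors. Chang and Narayanan \cite{CN} conjectured that the strong chromatic index of such graphs is linear in $\Delta$, and this was confirmed in \cite{DGS} and \cite{Yu}. To our knowledge the best bound for general $k$ is $(4k-2)\Delta-2k^2+1$, due to Wang \cite{Wang}. For $k=2$ the bound $5\Delta+1$ is proved in \cite{CKKR}. In the final section of \cite{SN}, \'{S}leszy\'{n}ska-Nowak asked what can be said about strong cliques of degenerate graphs beyond the coloring bounds. The narrower setting of an excluded minor is treated in \cite{CJKP} and \cite{Minors}.

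Our first result answers her question up to a term independent of $\Delta$.

\begin{thmA}
If $G$ is $k$-degenerate and has maximum degree at most $\Delta$, then $\omega_s(G)\le 2k\Delta+88k^3$.
\end{thmA}

For all $\Delta\ge k$ there is such a graph with $\omega_s(G)=2k\Delta-k^2$.

The \emph{maximum average degree} $\operatorname{mad}(G)$ is the largest average degree of a subgraph of $G$. Every $k$-degenerate graph has $\operatorname{mad}(G)\le 2k$, but under this weaker assumption the answer changes.

\begin{thmB}
Let $k$ be a positive integer. If $\operatorname{mad}(G)\le 2k$ and $G$ has maximum degree at most $\Delta$, then $\omega_s(G)\le 3k\Delta+88k^3$.
\end{thmB}

Here the value $3k\Delta-3k^2$ is attained. So for these graphs one factor $\Delta$ in the bound $\frac32\Delta^2$ of \cite{SN} may be replaced, asymptotically, by the bound $2k$ on the average degree, and the constant $\frac32$ then becomes best possible.

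By analogy with general and bipartite graphs, one might expect $(2k+o(1))\Delta$ colors to suffice for $k$-degenerate graphs. This fails for every $k\ge3$, even for fractional colorings.

\begin{thmC}
For all $k\ge3$ and $\Delta\ge3k+2$ there is a $k$-degenerate graph $G$ of maximum degree at most $\Delta$ with
\[
\chi_{fs}'(G)\ge\Big(2k+\frac14\Big\lfloor\frac k3\Big\rfloor\Big)(\Delta-3k-1).
\]
\end{thmC}

In the other direction we lower the coefficient $4k-2$ to $3k-1$.

\begin{thmD}
For every $k\ge1$ and all sufficiently large $\Delta$, every $k$-degenerate graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\chi_s'(G)\le(3k-1)\Delta+2\Delta^{2/3}\ln\Delta .
\]
\end{thmD}

The coefficient $3k-1$ already occurs in a theorem of Rautenbach \cite{Rau}, who found in such a graph a single induced matching with at least $|E(G)|/((3k-1)\Delta)$ edges.

The two clique bounds are tight in their leading terms. The two coloring bounds do not meet, and we have not determined the correct coefficient.

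\section{Upper bounds for the strong clique number}

Throughout, $N(v)$ denotes the neighborhood of $v$ in $G$. The condition $\operatorname{mad}(G)\le2k$ says that any $n$ vertices span at most $kn$ edges.

\subsection{Reduction to a nearly bipartite problem}

After deleting a bounded number of edges from a strong clique, we may assume that it is bipartite and that its conflicts do not rely on edges inside one of the two sides.

\begin{lemma}\label{lem:red}
Let $k$ be a positive integer, let $\operatorname{mad}(G)\le2k$, and let $S$ be a strong clique of $G$. There are sets $A\subseteq V(G)$ and $S'\subseteq S$ with $|S\setminus S'|\le88k^3$ and the following properties.
\begin{enumerate}
\item[(i)] Every edge of $S'$ has exactly one end in $A$. We write such an edge as $ab$ with $a\in A$.
\item[(ii)] If $ab\in S'$, then $|N(b)\cap A|\le k$.
\item[(iii)] If $ab,a'b'\in S'$, where $a$ and $a'$ are distinct and nonadjacent, then $ab'\in E(G)$ or $a'b\in E(G)$.
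\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal matching contained in $S$, say of size $\nu$, and let $A$ be its vertex set. Any two edges of this matching are joined by an edge of $G$, so $\nu+\binom\nu2\le2k\nu$. Hence $\nu\le4k-1$ and $|A|\le8k$. By maximality every edge of $S$ meets $A$. We delete three groups of edges from $S$.

First, delete the edges with both ends in $A$. There are at most $k|A|\le8k^2$ of them. This gives (i).

Second, let $W$ be the set of vertices outside $A$ with more than $k$ neighbors in $A$, and delete the edges between $A$ and $W$. The number $e(A,W)$ of such edges in $G$ satisfies
\[
(k+1)|W|\le e(A,W)\le k(|A|+|W|).
\]
Thus $|W|\le k|A|$ and $e(A,W)\le k(k+1)|A|\le16k^3$. This gives (ii).

Third, for distinct nonadjacent $a,a'\in A$ put
\[
X=\{b\notin A\cup N(a'): ab\in S\},\qquad X'=\{b'\notin A\cup N(a): a'b'\in S\}.
\]
These sets are disjoint, because $X\subseteq N(a)$. For $b\in X$ and $b'\in X'$, the edges $ab$ and $a'b'$ can conflict only if $b$ is adjacent to $b'$. So $X$ is completely joined to $X'$, and $|X||X'|\le k(|X|+|X'|)$. It follows that one of the two sets, say $X$, has at most $2k$ elements. Delete the edges from $a$ to $X$. Doing this for every such pair $a,a'$ removes at most $2k\binom{8k}2\le64k^3$ edges and gives (iii).

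In total we deleted at most $8k^2+16k^3+64k^3\le88k^3$ edges.
\end{proof}

\subsection{Degenerate graphs}

A degeneracy order bounds the number of earlier neighbors of a vertex, but not the number of later ones. We therefore use an argument in which each edge has to account only for its conflicts with earlier edges. It is the triangular-matrix argument behind the skew versions of Bollob\'as's set-pair inequality; see Frankl \cite{Frankl} and Alon \cite{Alon}.

\begin{theorem}\label{th:deg}
If $G$ is $k$-degenerate and has maximum degree at most $\Delta$, then $\omega_s(G)\le 2k\Delta+88k^3$.
\end{theorem}

\begin{proof}
We may assume $k\ge1$. Identify the vertices with distinct real numbers so that each vertex has at most $k$ smaller neighbors. Apply Lemma \ref{lem:red} to a largest strong clique. It suffices to show that $|S'|\le2k\Delta$.

For $e=ab\in S'$ define
\begin{align*}
R_e&=\big((N(b)\cap A)\setminus\{a\}\big)\cup\{a'\in N(a):a'<a\},\\
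C_e&=N(a)\setminus\{b\},\\
P_e(x,y)&=\prod_{r\in R_e}(x-r)\prod_{c\in C_e}(y-c).
\end{align*}
By (ii) we have $|R_e|\le2k-1$, and clearly $|C_e|\le\Delta-1$. So all the polynomials $P_e$ lie in the space spanned by the monomials $x^iy^j$ with $0\le i<2k$ and $0\le j<\Delta$. This space has dimension $2k\Delta$.

Since $a\notin R_e$ and $b\notin C_e$, we have $P_e(a,b)\ne0$. Now let $a'b'$ be another edge of $S'$ with $a'\le a$. We check that $P_e(a',b')=0$.
\begin{itemize}
\item If $a'=a$, then $b'\in C_e$.
\item If $a'<a$ and $a'$ is adjacent to $a$ or to $b$, then $a'\in R_e$.
\item If $a'<a$ and $a'$ is adjacent to neither, then $b'\ne b$, and (iii) gives $b'\in N(a)$. So $b'\in C_e$.
\end{itemize}
List the edges of $S'$ as $a_1b_1,a_2b_2,\dots$ with $a_1\le a_2\le\cdots$. The matrix $\big(P_{a_ib_i}(a_j,b_j)\big)_{i,j}$ is triangular with nonzero diagonal. Hence the polynomials are linearly independent, and $|S'|\le2k\Delta$.
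\end{proof}

\begin{remark}\label{rem:deg}
The leading term is best possible. Take $K_{k,k}$ and join each of its two parts completely to its own set of $\Delta-k$ new vertices. This graph is $k$-degenerate and has maximum degree $\Delta$, and all its $2k\Delta-k^2$ edges conflict pairwise.
\end{remark}

\subsection{Graphs of bounded maximum average degree}

As in \cite{SN}, we classify the edges of the clique by their position relative to one vertex. The difference is that we average over this vertex instead of choosing it to have maximum degree.

\begin{theorem}\label{th:mad}
Let $k$ be a positive integer. If $\operatorname{mad}(G)\le 2k$ and $G$ has maximum degree at most $\Delta$, then $\omega_s(G)\le 3k\Delta+88k^3$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:red} to a largest strong clique. We show that $|S'|\le3k\Delta$, and we may assume that $S'$ is nonempty. For $a\in A$ let $w(a)$ be the number of edges of $S'$ at $a$, and put $A'=\{a\in A:w(a)>0\}$.

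Fix $a\in A'$. Every edge $a'b'\in S'$ is of at least one of three types.
\begin{enumerate}
\item $a'\in N(a)$. There are $\sum_{a'\in N(a)\cap A'}w(a')$ such edges.
\item $b'\in N(a)$. By (ii) there are at most $k\Delta$ such edges.
\item $a',b'\notin N(a)$. Then $a'\ne a$, and by (iii) the vertex $a'$ is adjacent to every $b$ with $ab\in S'$. By (ii) at most $k$ vertices $a'$ have this property. Each of them has at most $\Delta-w(a)$ neighbors outside $N(a)$. So there are at most $k(\Delta-w(a))$ such edges.
\end{enumerate}
Adding these bounds and summing over $a\in A'$, we get
\begin{equation}\label{eq:sum}
|A'|\,|S'|\le\sum_{aa'\in E(G[A'])}\big(w(a)+w(a')\big)+\sum_{a\in A'}\big(2k\Delta-kw(a)\big).
\end{equation}
By Hakimi's theorem \cite{Hak}, a graph of maximum average degree at most $2k$ has an orientation with all outdegrees at most $k$. Orient $G[A']$ in this way. An arc leaving $a$ contributes at most $w(a)+\Delta$ to the first sum in \eqref{eq:sum}, so that sum is at most $\sum_{a\in A'}k(w(a)+\Delta)$. The terms $kw(a)$ cancel, and we obtain $|A'|\,|S'|\le3k\Delta|A'|$.
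\end{proof}

\begin{remark}
Again the leading term is best possible. For $\Delta\ge2k$, take $K_{k,k,k}$ and join each of its three parts completely to its own set of $\Delta-2k$ new vertices. All $3k\Delta-3k^2$ edges conflict pairwise. Orient the edges between the three parts cyclically, and the other edges away from the new vertices. Every outdegree equals $k$, so the maximum average degree is $2k$.
\end{remark}

\section{The fractional strong chromatic index}

Recall that $\chi_{fs}'(G)$ is the least total weight of a nonnegative weighting of the induced matchings in which the matchings through each edge have total weight at least $1$. Consequently, if $F\subseteq E(G)$ contains no three edges forming an induced matching of $G$, then $\chi_{fs}'(G)\ge|F|/2$.

Our set $F$ consists of two strong cliques of about $2k\Delta$ edges each, and a third, smaller one. An edge of the third clique leaves only a small part of the second available. Together with any edge from that part, it conflicts with the whole of the first.

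\begin{theorem}\label{th:frac}
For all $k\ge3$ and $\Delta\ge3k+2$ there is a $k$-degenerate graph $G$ of maximum degree at most $\Delta$ with
\[
\chi_{fs}'(G)\ge\Big(2k+\frac14\Big\lfloor\frac k3\Big\rfloor\Big)(\Delta-3k-1).
\]
\end{theorem}

\begin{proof}
Put $s=\lfloor k/3\rfloor$ and $n=\lfloor(\Delta-3k)/2\rfloor$. Start with a complete graph on a set $U$ of $k$ vertices, and fix disjoint subsets $U_1,U_2\subseteq U$ of size $s$. Add the following independent sets in the order listed. Each is completely joined to the earlier vertices shown in the last column, and there are no other edges.
\[
\begin{array}{c|c|l}
\text{set}&\text{size}&\text{earlier neighbors}\\ \hline
T&k&U\\
Z&s&T\\
M&k-s&Z\\
T'&k&Z\cup M\\
Y&s&T'\\ \hline
B_1&n&(U\setminus U_1)\cup Z\\
B_2&n&(U\setminus U_2)\cup Z\\
B_3&n&U_1\cup U_2\cup Y\\
B_4&n&M\cup Y\\
B_5&n&M\\
B_6&2n&T\\
B_7&2n&T'
\end{array}
\]
Since $3s\le k$, every set in the last column has at most $k$ elements. So the resulting graph $G$ is $k$-degenerate. Let $B=B_1\cup\dots\cup B_7$. Vertices of $B$ have degree at most $k$. Every other vertex has exactly $2n$ neighbors in $B$ and at most $3k$ neighbors outside $B$. Hence the maximum degree is at most $\Delta$.

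Consider three disjoint sets of edges:
\begin{enumerate}
\item $F_1$, the $4kn$ edges between $U\cup T$ and $B$;
\item $F_2$, the $4kn$ edges between $Z\cup M\cup T'$ and $B$;
\item $F_3$, the $sn$ edges between $Y$ and $B_4$.
\end{enumerate}
Each of them is a strong clique. Indeed, the edges from any one of $T,Z,M,T'$ to $B$ form a complete bipartite graph, and so does $F_3$. Moreover, $U$ is a clique completely joined to $T$, and the sets $Z,M,T'$ are pairwise completely joined.

\begin{claim}
No three edges of $F=F_1\cup F_2\cup F_3$ form an induced matching of $G$.
\end{claim}

\begin{proof}
Three such edges would be $e_1\in F_1$, $e_2\in F_2$ and $e_3\in F_3$. The end of $e_3$ in $Y$ is adjacent to all of $T'$, and its end in $B_4$ is adjacent to all of $M$. So $e_2$ has an end in $Z$. That end is adjacent to all of $T\cup B_1\cup B_2$, so $e_1$ avoids this set. The only edges of $F_1$ that do so have an end in $B_3$. But $B_3$ is completely joined to $Y$, so $e_1$ conflicts with $e_3$.
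\end{proof}

It follows that
\[
\chi_{fs}'(G)\ge\frac{|F|}2=\frac{8kn+sn}2=\Big(2k+\frac s4\Big)\,2n ,
\]
and $2n\ge\Delta-3k-1$.
\end{proof}

\section{Upper bound for the strong chromatic index}

Greedy coloring along a degeneracy order meets four groups of about $k\Delta$ colored edges. The conflicts in one of these groups are lopsided: an edge may have about $k\Delta$ of them with earlier edges, but at most $k^2$ with later ones. We remove this group by splitting the edges at random into many classes with separate palettes. Random splitting is a standard device, and it is applied to strong edge colorings in \cite{LYZ}.

We use two probabilistic tools; see \cite{AS}. The Chernoff bound says that a binomial random variable $X$ with mean at most $\mu$ satisfies
\[
\Pr(X\ge\mu+t)\le\exp\Big(-\frac{t^2}{2(\mu+t/3)}\Big)\qquad\text{for } t>0.
\]
The Lov\'asz Local Lemma concerns finitely many events of probability at most $p$, each mutually independent of all but at most $d$ of the others. It says that if $\mathrm{e}p(d+1)\le1$, then with positive probability none of them occurs.

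\begin{theorem}\label{th:col}
For every $k\ge1$ and all sufficiently large $\Delta$, every $k$-degenerate graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\chi_s'(G)\le(3k-1)\Delta+2\Delta^{2/3}\ln\Delta .
\]
\end{theorem}

\begin{proof}
Fix an order of the vertices in which each has at most $k$ earlier neighbors. Let $N^-(v)$ and $N^+(v)$ be the sets of earlier and later neighbors of $v$. Call the earlier end of an edge its \emph{head} and the later end its \emph{tail}.

For an edge $e$ with tail $u$ and head $v$, define two sets of edges.
\begin{itemize}
\item $H(e)$ consists of the edges other than $e$ that have an end in $N^-(u)\cup N^-(v)$, or have their tail in $N^+(v)$.
\item $D(e)$ consists of the edges with tail in $N^-(u)$.
\end{itemize}
Clearly $|D(e)|\le k^2$. At most $2k\Delta$ edges meet $N^-(u)\cup N^-(v)$, and they include all edges at $v$, because $v\in N^-(u)$. Each vertex of $N^+(v)$ is the tail of at most $k-1$ further edges. Hence
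\[
|H(e)|\le(3k-1)\Delta .
\]

Put $q=\lceil\Delta^{1/3}\rceil$, $\mu=(3k-1)\Delta/q$ and $t=\Delta^{1/3}\ln\Delta$. Given a labeling of the edges by $1,\dots,q$, call an edge $f$ \emph{discarded} if some edge of $D(f)$ has the same label as $f$.

\begin{claim}\label{cl:labels}
There is a labeling in which
\begin{enumerate}
\item[(a)] for every edge $e$, at most $\mu+t$ edges of $H(e)$ have the label of $e$;
\item[(b)] every vertex is the head of at most $2k^2\Delta^{2/3}$ discarded edges.
\end{enumerate}
\end{claim}

\begin{proof}
Choose the labels independently and uniformly at random. The number in (a) is binomial with mean at most $\mu\le3k\Delta^{2/3}$. So for large $\Delta$, condition (a) fails at a given edge with probability at most $\exp(-(\ln\Delta)^2/(7k))$.

For (b), reveal the labels in the order of the tails. When we reach an edge $f$, the labels on $D(f)$ are already known. So $f$ is discarded with conditional probability at most $k^2/q$. The number of discarded edges with a given head is therefore stochastically dominated by a binomial variable with mean at most $k^2\Delta^{2/3}$. Thus (b) fails at a given vertex with probability at most $\exp(-\Delta^{2/3}/3)$.

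Give each failure event a center: the head of $e$ in (a), and the given vertex in (b). An event depends only on the labels of edges that have an end within distance $2$ of its center. Hence it is mutually independent of all events whose centers are at distance more than $5$ from its own. This leaves $O(\Delta^6)$ events, and the Local Lemma applies when $\Delta$ is large in terms of $k$.
\end{proof}

Fix such a labeling, and give each label its own palette of $\lfloor\mu+t\rfloor+1$ colors. Color the edges that are not discarded greedily, in the order of their heads, each from the palette of its label.

Let $e$ be the current edge, with tail $u$ and head $v$. Let $f$ be an already colored edge that has the same label and conflicts with $e$. We show that $f\in H(e)$; by (a), a color is then available for $e$. The edge $f$ has an end in $N(u)\cup N(v)$. If this end lies in $N^-(u)\cup N^-(v)$, we are done. Otherwise it comes after $v$. The head of $f$ does not come after $v$, so this end is the tail of $f$. If it were in $N^+(u)$, we would have $e\in D(f)$, and $f$ would be discarded. So it is in $N^+(v)$, and $f\in H(e)$.

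It remains to color the discarded edges. By (b), each vertex meets at most $d=2k^2\Delta^{2/3}+k$ of them. For distinct discarded edges $e$ and $f$, draw an arc from $e$ to $f$ if some end of $f$ is an earlier neighbor of some end of $e$. Every conflicting pair is joined by an arc in at least one direction, and all outdegrees are at most $2kd$. So the conflict graph of the discarded edges is $4kd$-degenerate, and $4kd+1$ new colors suffice for them.

The total number of colors is at most
\[
q(\mu+t+1)+4kd+1=(3k-1)\Delta+(1+o(1))\Delta^{2/3}\ln\Delta ,
\]
which proves the theorem.
\end{proof}

\section{Final remarks}

\subsection{The coefficient for colorings}
Let $c_k$ be the limit superior, as $\Delta\to\infty$, of the largest value of $\chi_s'(G)/\Delta$ over $k$-degenerate graphs of maximum degree at most $\Delta$. Remark \ref{rem:deg} and Theorems \ref{th:frac} and \ref{th:col} give
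\[
2k+\frac14\Big\lfloor\frac k3\Big\rfloor\le c_k\le3k-1 .
\]
For instance $\frac{25}4\le c_3\le8$, while the coefficient for strong cliques is exactly $6$. We have no reason to believe that either bound is tight for $k\ge3$.

\subsection{Maximum average degree}
We do not know whether a similar gap occurs for graphs with $\operatorname{mad}(G)\le2k$. Is it true that $\chi_s'(G)\le(3k+o(1))\Delta$ for these graphs? The example after Theorem \ref{th:mad} shows that this would be best possible.

\subsection{The additive term}
Because of the term $88k^3$, Theorems \ref{th:deg} and \ref{th:mad} are asymptotically tight only when $k=o(\sqrt\Delta)$. It would be interesting to know whether the bounds $2k\Delta$ and $3k\Delta$ hold with no additive term, and whether the two examples in Section 2 are exactly extremal for large $\Delta$.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, An extremal problem for sets with applications to graph theory, \emph{J. Combin. Theory Ser. A} 40 (1985), 82--89.

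\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{CJKP} W. Cames van Batenburg, R. de Joannis de Verclos, R. J. Kang and F. Pirot, Strong chromatic index and Hadwiger number, arXiv:1905.06031.

\bibitem{CN} G. J. Chang and N. Narayanan, Strong chromatic index of 2-degenerate graphs, \emph{J. Graph Theory} 73 (2013), 119--126.

\bibitem{CW} J. Cheng and R. Wang, The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of large maximum degree, arXiv:2612.29989.

\bibitem{CKKR} I. Choi, J. Kim, A. V. Kostochka and A. Raspaud, Strong edge-colorings of sparse graphs with large maximum degree, \emph{European J. Combin.} 67 (2018), 21--39.

\bibitem{DGS} M. D\k{e}bski, J. Grytczuk and M. \'{S}leszy\'{n}ska-Nowak, The strong chromatic index of sparse graphs, \emph{Inform. Process. Lett.} 115 (2015), 326--330.

\bibitem{FP} M. Faron and L. Postle, On the clique number of the square of a line graph and its relation to maximum degree of the line graph, \emph{J. Graph Theory} 92 (2019), 261--274.

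\bibitem{FGST} R. J. Faudree, R. H. Schelp, A. Gy\'arf\'as and Zs. Tuza, The strong chromatic index of graphs, \emph{Ars Combin.} 29B (1990), 205--211.

\bibitem{Frankl} P. Frankl, An extremal problem for two families of sets, \emph{European J. Combin.} 3 (1982), 125--127.

\bibitem{Hak} S. L. Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{KMP} H. Kumar, B. Mohar and S. Pragada, An improved bound for the strong clique index of graphs, arXiv:2607.02698.

\bibitem{LQYS} Z. Lu, C. Qiao, Q. Ying and H. Song, The proof of the Faudree--Gy\'arf\'as--Schelp--Tuza conjecture, arXiv:2611.38638.

\bibitem{LYZ} R. Luo, G. Yu and X. Zhou, The Brualdi--Quinn conjecture on strong edge-coloring holds fractionally and asymptotically, arXiv:2611.10883.

\bibitem{Rau} D. Rautenbach, Two greedy consequences for maximum induced matchings, \emph{Theoret. Comput. Sci.} 602 (2015), 32--38.

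\bibitem{Minors} Sharp bounds on the strong clique number of graphs with excluded minors, preprint, arXiv:2612.32990.

\bibitem{SN} M. \'{S}leszy\'{n}ska-Nowak, Clique number of the square of a line graph, arXiv:1504.06585.

\bibitem{Wang} T. Wang, Strong chromatic index of $k$-degenerate graphs, \emph{Discrete Math.} 330 (2014), 17--19.

\bibitem{Yu} G. Yu, Strong edge-colorings for $k$-degenerate graphs, \emph{Graphs Combin.} 31 (2015), 1815--1818.

\end{thebibliography}

\end{document}
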